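\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry, hyperref, cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Arbitrarily large unitary subsectors\\ of generalized minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized minimal models continue the unitary Virasoro series to real $m$ at the cost of negative norms. These are known to be invisible in the four-point function of $\sigma = \phi_{1,2}$. We prove the conjecture that, for $m \geq 4$, they remain invisible in the mixed system of $\sigma$ and $\epsilon = \phi_{1,3}$. The proof includes the matrix inequalities of the semidefinite bootstrap, and the threshold is sharp. We then show that there is no limit to the size of such systems. Any finite set of quasiprimaries from the families $\phi_{1,s}$, with or without spin, obeys all four-point positivity conditions once $m$ is large enough.
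\end{abstract}

\tableofcontents

\section{Introduction}
A unitary two-dimensional conformal field theory with $c < 1$ must have
\begin{equation}
c = 1 - \frac{6}{m(m+1)} \label{central}
\end{equation}
with $m$ an integer \cite{fqs84}. Crossing symmetry alone imposes no such condition. The degenerate fields of \cite{bpz84} have consistent correlators for real $m$, and these define the generalized minimal models \cite{z05, r14}. We study the fields $\phi_{1,s}$, whose weights and fusion rules are
\begin{eqnarray}
h_s &=& \frac{s^2 - 1}{4}\, t - \frac{s-1}{2} \; , \qquad t \equiv \frac{m}{m+1} \; , \nonumber \\
s_1 \times s_2 &=& \{ |s_1 - s_2| + 1, \, |s_1 - s_2| + 3, \, \dots, \, s_1 + s_2 - 1 \} \; . \label{kac}
\end{eqnarray}

The conformal bootstrap tests unitarity through a finite list of external operators. Each global block in their four-point functions is multiplied by a matrix of OPE data, indexed by pairs of external operators, and this matrix has to be positive semidefinite \cite{kps14}. Adapting a term from \cite{b18}, we call a set of positive-norm quasiprimaries a \textit{unitary subsector} if all of these infinitely many matrices are positive semidefinite.

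Liendo, Rastelli and van Rees observed that $\sigma \equiv \phi_{1,2}$ seems to pass this test for every real $m \geq 3$ \cite{lrv13}. Behan proved it by identifying the coefficients with Wilson polynomials \cite{b18}.\footnote{The decompositions are also credited in \cite{b18} to unpublished work by Isachenkov and Schomerus. Extensions to larger chiral algebras were announced in \cite{b21}.} He then added $\epsilon \equiv \phi_{1,3}$, found a negative structure constant for $3 < m < 4$, and conjectured positivity for $m > 4$ from an expansion to order 15. As far as we know, this conjecture has remained open, and no larger system has been shown to be positive at non-integer $m$. Our first result settles the conjecture.

\begin{theorem} \label{thm1}
For real $m > 3$, the set $\{\sigma, \epsilon\}$ is a unitary subsector if and only if $m \geq 4$. Moreover, for all $m > 3$, each of the three Virasoro blocks in $\langle \epsilon\epsilon\epsilon\epsilon \rangle$ has a positive $\mathfrak{sl}(2)$ block coefficient at every even level.
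\end{theorem}

One might hope that a few more external operators would remove all non-integer values of $m$. Our second result shows that no finite number of operators from this sector can do so.

\begin{theorem} \label{thm2}
Fix $S$ and $\Lambda$. There is an $m_0(S, \Lambda)$ such that, for every real $m \geq m_0$, the quasiprimaries of $\phi_{1,1}, \dots, \phi_{1,S}$ with left and right levels at most $\Lambda$ form a unitary subsector. For $S \geq 3$, any such $m_0$ is at least $2S - 2$.
\end{theorem}

The external operators here include the stress tensor when $\Lambda \geq 2$. No cutoff is placed on the exchanged operators, so they come from levels at which the theory does contain negative norms. Table \ref{results} compares these statements with earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
External operators & Status in \cite{b18} & This work \\
\hline
$\sigma$ & Proven for $m \geq 3$ & \\
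$\sigma, \epsilon$ & Checked to order 15 & Proven for $m \geq 4$ (sharp) \\
Any finite set in the $\phi_{1,s}$ families & Not known & Proven for $m \geq m_0$
\end{tabular}
\caption{Positivity of global block expansions for real $m$.}
\label{results}
\end{table}

Section 2 proves Theorem \ref{thm1}. Following a suggestion in \cite{b18}, we turn the BPZ equations into recursions for the global block coefficients themselves, and we find inequalities which these recursions preserve. Section 3 proves Theorem \ref{thm2} by combining unitarity at $c = 1$ with a large-spin estimate at complex $t$. Section 4 draws the consequences for the bootstrap. The two appendices prove the technical propositions.

\section{Three correlators: The sharp threshold}
\subsection{OPE matrices and structure constants}
Let $M_s$ be the Verma module of weight $h_s$ modulo the submodule generated by its level-$s$ singular vector. We work at generic $t$ and define correlators at rational $t$ by continuity. Given quasiprimaries $A \in M_{s_A}$ and $B \in M_{s_B}$, each $s \in s_A \times s_B$ gives a chiral OPE $B(z)A$ with values in $M_s$. We normalize it so that the coefficient between three Virasoro primaries is 1. Let $v_N(A,B)$ be the quasiprimary component of $B(1)A$ at level $N$, and define the Gram matrix
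\begin{equation}
c^{(s)}_N(AB | A'B') = \langle v_N(A', B'), v_N(A, B) \rangle \; . \label{gram}
\end{equation}
Exchanging $A$ with $B$ multiplies $v_N$ by $(-1)^N$ and by an $N$-independent sign. If $A = B$, odd levels are absent.

Set $a = h_B - h_A$ and $b = h_{B'} - h_{A'}$. The matrices (\ref{gram}) are the coefficients in the expansion of a Virasoro block,
\begin{eqnarray}
G &\equiv& (1-z)^{\frac{a+b}{2}} z^{h_A + h_B} \langle B'(1)A', B(z)A \rangle = \sum_{N \geq 0} c^{(s)}_N \, k_{h_s + N} \; , \nonumber \\
k_\beta &\equiv& (1-z)^{\frac{a+b}{2}} z^\beta \, {}_2F_1(\beta + a, \beta + b; 2\beta; z) \; . \label{block}
\end{eqnarray}
We will also use
\begin{equation}
x = \frac{1}{z} - 1 \; , \qquad H = \frac{1}{2}(h_A + h_B + h_{A'} + h_{B'}) \; .
\end{equation}
The two crossed channels are at $x = 0$ and $x = -1$. A state of weight $w$ exchanged there contributes the power $x^{w - H}$ or $(1+x)^{w-H}$ to $G$.

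In the full theory, the quasiprimaries at levels $(N, \bar{N})$ in $\phi_{1,s}$ contribute the matrix
\begin{equation}
\lambda_{s_A s_B s} \, \lambda_{s_{A'} s_{B'} s} \; c^{(s)}_N(AB | A'B') \; c^{(s)}_{\bar{N}}(\bar{A}\bar{B} | \bar{A}'\bar{B}') \; . \label{full}
\end{equation}
By the Schur product theorem, this is positive semidefinite if the chiral matrices are positive semidefinite and the structure constants $\lambda$ are real.

The structure constants were found by Dotsenko and Fateev \cite{df85}. With $n_i = s_i - 1$, $n = \frac{1}{2}(n_1 + n_2 + n_3)$ and $\gamma(u) = \Gamma(u)/\Gamma(1-u)$, they are
\begin{eqnarray}
&& \lambda^2_{s_1 s_2 s_3} = \tilde{\Omega}(n)^2 \prod_{i=1}^3 \frac{\Omega(n - n_i)^2}{\Omega(n_i) \tilde{\Omega}(n_i)} \; , \nonumber \\
&& \Omega(n) = \prod_{k=1}^n \gamma(kt) \; , \qquad \tilde{\Omega}(n) = \prod_{k=1}^n \gamma(kt + t - 1) \; .
\end{eqnarray}
Since $\gamma(u) = \Gamma(u)^2 \sin(\pi u)/\pi$, the product $\gamma(kt)\gamma(kt+t-1)$ has the sign of $\sin\frac{\pi k}{m+1} \sin\frac{\pi(k+1)}{m+1}$. The signs telescope, so for generic $m$,
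\begin{equation}
\mathrm{sgn}\, \lambda^2_{s_1 s_2 s_3} = \prod_{i=1}^3 \mathrm{sgn} \sin \frac{\pi s_i}{m+1} \; . \label{sign}
\end{equation}
If the external labels are at most $S$, all structure constants in (\ref{full}) are therefore real for $m \geq 2S - 2$. For $2S - 3 < m < 2S - 2$, on the other hand, $\lambda^2_{S, S, 2S-1} < 0$. No other family can cancel this contribution when $m$ is irrational, since the weights then do not differ by integers. For $S = 3$ this is true throughout $3 < m < 4$. This proves the negative statements in both theorems, the first of which is due to \cite{b18}. It remains to study the chiral matrices.

\subsection{All global block coefficients in the even sector}
Write $h \equiv h_3 = \frac{m-1}{m+1}$. Then $m > 3$ means $\frac{1}{2} < h < 1$, and $m \geq 4$ means $h \geq \frac{3}{5}$. The blocks of $\langle \sigma\sigma\sigma\sigma \rangle$, $\langle \sigma\sigma\epsilon\epsilon \rangle$ and $\langle \epsilon\epsilon\epsilon\epsilon \rangle$ have $a = b = 0$ and solve BPZ equations of order $n = 2, 2, 3$ respectively. These are invariant under $z \mapsto \frac{z}{z-1}$, so they descend to Fuchsian equations in $y = \frac{z^2}{1-z}$.

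Apart from $0$ and $\infty$, the only singular point is $y = -4$, the image of the ordinary point $z = 2$. A reflection-invariant monic equation of order at most three acquires only simple poles when its variable is squared. With $\theta = y\partial_y$, our equations must therefore take the hypergeometric form
\begin{equation}
\left[ P(\theta) + \frac{y}{4} Q(\theta) \right] G = 0 \; . \label{hyper}
\end{equation}
The monic polynomials $P$ and $Q$ have roots $\frac{1}{2}h_s$ and $H - w$, with $w$ running over the crossed-channel primaries:
\begin{equation}
\begin{array}{c|l|l}
& P(p) & Q(p) \\
\hline
\sigma\sigma\sigma\sigma & p \, (p - \frac{h}{2}) & (p - \frac{3h-1}{4})(p + \frac{h+1}{4}) \\
\sigma\sigma\epsilon\epsilon & p \, (p - \frac{h}{2}) & (p - h)(p + \frac{h+1}{2}) \\
\epsilon\epsilon\epsilon\epsilon & p \, (p - \frac{h}{2})(p - \frac{3h+1}{2}) & (p - 2h)(p - h)(p + h + 1)
\end{array} \label{pq}
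\end{equation}

Powers of $y$ have a known expansion, which follows from the formula of \cite{hv17, h17} and Watson's theorem as in \cite{b18}:
\begin{eqnarray}
&& \Gamma(p)^2 \left( \frac{y}{4} \right)^p = \sum_{j \in p + \mathbb{Z}_{\geq 0}} \mathcal{N}(j) \varphi_p(j) \, k_{2j} \; , \nonumber \\
&& \mathcal{N}(j) = \frac{\Gamma(j)^2}{4^j \Gamma(2j - \frac{1}{2})} \; , \qquad \varphi_p(j) = \frac{\Gamma(j + p - \frac{1}{2})}{\Gamma(j - p + 1)} \; .
\end{eqnarray}
We drop the constant term of the identity block, so that the series solutions of (\ref{hyper}) start at $p_0 = 1, \frac{h}{2}, \frac{3h+1}{2}$ for $s = 1, 3, 5$. The coefficient of $k_{2j}$ is then $\mathcal{N}(j) f(j)$, where $\mathcal{N}(j) > 0$ and
\begin{equation}
f(j) = \sum_{p \in p_0 + \mathbb{Z}_{\geq 0}} b_p \, \varphi_p(j) \; , \qquad \frac{b_{p+1}}{b_p} = -\frac{Q(p)}{p^2 P(p+1)} \; . \label{fsum}
\end{equation}
The first coefficient $b_{p_0}$ is positive in every case. For the identity block it equals $-Q(0)/P(1)$.

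The sum (\ref{fsum}) terminates at $p = j$, but its signs eventually alternate. Instead of estimating it directly, we compare its growth with that of a single $\varphi_q$. Define
\begin{equation}
R(j) = \frac{f(j+1)}{f(j)} \; , \qquad R_q(j) = \frac{\varphi_q(j+1)}{\varphi_q(j)} = \frac{j + q - \frac{1}{2}}{j - q + 1} \; ,
\end{equation}
and use superscripts $\sigma\sigma$, $\sigma\epsilon$, $\epsilon\epsilon$ for the three rows of (\ref{pq}). Appendix A proves the following.

\begin{proposition} \label{ratios}
For $\frac{1}{2} < h < 1$, all three sequences $f^{\epsilon\epsilon}$ are positive. For $\frac{3}{5} \leq h < 1$ and $s = 1, 3$, the sequences $f^{\sigma\sigma}$ and $f^{\sigma\epsilon}$ are also positive, and
\begin{equation}
R^{\sigma\sigma}(j) \geq R_{q_\sigma}(j) \; , \qquad R^{\sigma\epsilon}(j) \leq R_h(j) \; , \qquad R^{\epsilon\epsilon}(j) \geq R_{q_\epsilon}(j)
\end{equation}
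for all $j \geq j_*$. Here $q_\epsilon = \frac{4h+1}{3}$, while $(j_*, q_\sigma) = (2, \frac{4(2h-1)}{9})$ for $s = 1$ and $(j_*, q_\sigma) = (1 + \frac{h}{2}, \frac{3h-1}{4})$ for $s = 3$.
\end{proposition}

This takes care of all diagonal entries. The $2 \times 2$ matrices for $s = 1, 3$ also require
\begin{equation}
\frac{f^{\sigma\sigma}(j) f^{\epsilon\epsilon}(j)}{f^{\sigma\epsilon}(j)^2} \geq 1 \; . \label{det}
\end{equation}
There is a single quasiprimary at levels $0, 2, 4$ of $M_1$ and at levels $0, 2$ of $M_3$. The Gram matrix has rank one there, so (\ref{det}) is an equality for $j \leq j_*$. By Proposition \ref{ratios}, it now suffices to show that $R_{q_\sigma} R_{q_\epsilon} \geq R_h^2$ for $j \geq j_*$.

Put $u = j + \frac{1}{4}$ and $\hat{q} = q - \frac{3}{4}$, so that $R_q = \frac{u + \hat{q}}{u - \hat{q}}$. After clearing denominators, the desired inequality is
\begin{equation}
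\eta \, (u^2 + \hat{h}^2) + 2\hat{h} \, (\hat{h}^2 - \hat{q}_\sigma \hat{q}_\epsilon) \geq 0 \; , \qquad \eta \equiv q_\sigma + q_\epsilon - 2h \; . \label{eta}
\end{equation}
We have $\eta = \frac{2h-1}{9}$ for $s = 1$ and $\eta = \frac{h+1}{12}$ for $s = 3$. In both cases $\eta u^2 \geq \frac{9}{80}$ and $\hat{q}_\sigma < 0 < \hat{q}_\epsilon$, which proves (\ref{eta}) when $\hat{h} \geq 0$. Otherwise, $|\hat{h}| \leq \frac{3}{20}$ and $q_\epsilon - q_\sigma < \frac{2h+2}{3} < \frac{7}{6}$. The second term is then at most $\frac{3}{10} ( \frac{9}{400} + \frac{49}{144} ) < \frac{9}{80}$ in magnitude. All matrices in the even sector are thus positive semidefinite for $m \geq 4$.

\subsection{All global block coefficients in the odd sector}
Now take $A = A' = \sigma$ and $B = B' = \epsilon$, so that $a = b = \frac{5t-2}{4}$. Let
\begin{equation}
X = x + \tfrac{1}{2} \; , \qquad L = x(1+x)\partial_x \; , \qquad D = \partial_x L - \frac{a^2}{x} \; , \qquad \omega = h_2 + h_4 - 1 \; .
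\end{equation}
The second-order BPZ equation is fixed by its exponents. It reads
\begin{equation}
\left[ (X^2 - \tfrac{1}{4})(D + h_2 h_4) + (\omega X + a) L + a(\omega + 1) X + a^2 - \tfrac{a}{2} - t h_2 \right] G = 0 \; . \label{oddbpz}
\end{equation}
The Casimir equation $D k_\beta = \beta(\beta-1) k_\beta$ is accompanied by the contiguous relations
\begin{eqnarray}
&& X k_\beta = k_{\beta-1} + d_\beta k_\beta + e_\beta k_{\beta+1} \; , \qquad L k_\beta = -\beta k_{\beta-1} - d_\beta k_\beta + (\beta-1) e_\beta k_{\beta+1} \; , \nonumber \\
&& d_\beta = -\frac{a^2}{2\beta(\beta-1)} \; , \qquad e_\beta = \frac{(\beta^2 - a^2)^2}{4\beta^2(4\beta^2 - 1)} \; .
\end{eqnarray}
Write $c(\beta)$ for the coefficient of $k_\beta$ and set $\Pi(\beta) = (\beta - h_2)(\beta - h_4)$. Then (\ref{oddbpz}) becomes
\begin{eqnarray}
0 &=& \Pi(\beta+2) c(\beta+2) + U(\beta+1) c(\beta+1) + V(\beta) c(\beta) \nonumber \\
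&& + \, e_{\beta-1} U(2-\beta) c(\beta-1) + e_{\beta-1} e_{\beta-2} \Pi(3-\beta) c(\beta-2) \; , \label{five}
\end{eqnarray}
where
\begin{eqnarray}
U(\beta) &=& -\frac{a \, \Pi(\beta)(\beta - 2 + a)}{\beta(\beta-2)} \; , \nonumber \\
V(\beta) &=& e_{\beta-1} \Pi(\beta) + e_\beta \Pi(1-\beta) + [\beta(\beta-1) + \Pi(1)] d_\beta^2 + a \omega d_\beta \nonumber \\
&& + \, a^2 - \tfrac{a}{2} - t h_2 - \tfrac{1}{4}[\beta(\beta-1) + h_2 h_4] \; .
\end{eqnarray}

The signs in (\ref{five}) are mixed, but the factorization of $U$ suggests a better variable:
\begin{eqnarray}
J_\beta &=& \Pi(\beta+1) c(\beta+1) - \rho_\beta \, e_{\beta-1} \Pi(2-\beta) c(\beta-1) \; , \nonumber \\
\rho_\beta &\equiv& \frac{(\beta - a)(\beta^2 - 1)}{\beta(\beta-2)(\beta - 1 + a)} \; . \label{flux}
\end{eqnarray}
In terms of it, the recursion is
\begin{equation}
J_{\beta+1} = \frac{a(\beta - 1 + a)}{\beta^2 - 1} J_\beta + \frac{e_{\beta-1}}{\rho_{\beta-1}} J_{\beta-1} + E(\beta) c(\beta) \; , \label{positive}
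\end{equation}
with $E = -V - \rho_{\beta+1} e_\beta \Pi(1-\beta) - e_{\beta-1}\Pi(\beta)/\rho_{\beta-1}$. This function is symmetric under $\beta \leftrightarrow 1 - \beta$, and its partial fraction expansion is
\begin{equation}
E(\beta) = \frac{3(3t-2)(7t-2)}{64} + \frac{a(1-a^2)}{8} \left[ \frac{(1-a)\Pi(1)}{\beta(\beta-1)} + \frac{(1+a)\Pi(2)}{(\beta+1)(\beta-2)} \right] \; .
\end{equation}
For $m > 3$ we have $\frac{7}{16} < a < \frac{3}{4}$, $\Pi(1) > -1$, $\Pi(2) > -\frac{1}{2}$ and $\frac{1}{8}a(1-a^2) < \frac{1}{20}$. Hence, for $\beta > 3$,
\begin{equation}
E(\beta) > \frac{39}{1024} - \frac{1}{20} \left( \frac{3}{32} + \frac{7}{32} \right) > 0 \; ,
\end{equation}
and every coefficient in (\ref{positive}) is positive.

Suppose that $J_{\beta-1}$, $J_\beta$, $c(\beta)$ and $c(\beta+1)$ are non-negative for one $\beta > 3$. Then (\ref{positive}) gives $J_{\beta+1} \geq 0$, and (\ref{flux}) gives $c(\beta+2) \geq 0$. By induction, all later coefficients are non-negative.

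The starting values were computed in \cite{b18}. With $\Delta_\sigma = 2h_2$, they are $c^{(2)}_1 = c^{(2)}_2 = c^{(4)}_1 = 0$ and
\begin{eqnarray}
c^{(2)}_3 &=& \frac{(\Delta_\sigma+1)(4\Delta_\sigma+1)^2(5\Delta_\sigma+2)}{729\Delta_\sigma(1-\Delta_\sigma)(\Delta_\sigma+2)} \; , \nonumber \\
c^{(2)}_4 &=& \frac{4(\Delta_\sigma+1)^2(4\Delta_\sigma+1)^2(8\Delta_\sigma-1)}{729\Delta_\sigma(\Delta_\sigma+3)(\Delta_\sigma+6)(3-2\Delta_\sigma)} \; , \nonumber \\
c^{(4)}_2 &=& \frac{(\Delta_\sigma+1)(2\Delta_\sigma+1)(10\Delta_\sigma+1)}{9(2\Delta_\sigma+3)(5\Delta_\sigma+3)} \; , \nonumber \\
c^{(4)}_3 &=& \frac{4(\Delta_\sigma+1)(5\Delta_\sigma+2)(5\Delta_\sigma-1)(7\Delta_\sigma+4)}{729(\Delta_\sigma+2)(5\Delta_\sigma+4)(5\Delta_\sigma+6)} \; .
\end{eqnarray}
For $s = 2$, start at $\beta = h_2 + 3$. Here $J_{\beta-1}$ and $J_\beta$ are positive multiples of $c^{(2)}_3$ and $c^{(2)}_4$, which are positive for $m > 3$. For $s = 4$, start at $\beta = h_4 + 2$. Now $J_\beta$ is a positive multiple of $c^{(4)}_3$. So is $J_{\beta-1}$, by (\ref{positive}) at $h_4 + 1$, because $J_{h_4}$ and $c^{(4)}_1$ vanish. The induction starts if $\Delta_\sigma \geq \frac{1}{5}$, which is the condition $m \geq 4$. This completes the proof of Theorem \ref{thm1}.

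\section{Many correlators: The approach to $c = 1$}
We now fix $S$ and $\Lambda$. There are finitely many exchanged families, so it is enough to treat one value of $s$. We must show that all of the matrices $c_N \equiv c^{(s)}_N$ are positive semidefinite on an interval around $t = 1$ which does not depend on $N$.

\subsection{Low levels}
The singular vector defining $M_s$ is $L_{-1}^s$ plus terms with fewer factors, and its coefficients are polynomial in $t$ \cite{bsa88}. Consequently $M_s$ has a $t$-independent basis, made of the ordered monomials $L_{-n_1} \cdots L_{-n_k} L_{-1}^i$ with all $n_l \geq 2$ and $i < s$. By the Ward identities, inner products and three-point functions of these states are Laurent polynomials in $t$.

At $t = 1$ we have $c = 1$ and $h_s = \frac{1}{4}(s-1)^2$. The level-$s$ singular vector then generates the maximal proper submodule, so $M_s$ is irreducible and unitary \cite{kr87}. Its inner product is positive definite at every level. It follows that, near $t = 1$, the external quasiprimaries have an orthonormal basis which is holomorphic in $t$ and real for real $t$. We use this basis from now on.

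For the same reason, each $c_N(t)$ is holomorphic near $t = 1$. For real $t$ close enough to 1, it is the Gram matrix of some vectors in a positive definite space, so it is positive semidefinite. This handles any finite number of levels. It cannot handle all of them, because the interval on which level $N$ is positive definite shrinks as $N$ grows.

\subsection{High levels}
At large $N$, we expect the identity in the crossed channel to dominate, as in \cite{fkps12, kz12}. The difficulty is uniformity near $t = 1$, where the crossed-channel weights differ by integers and the Frobenius expansions become resonant. We avoid this point by estimating on a circle around it.

Choose $\delta > 0$ such that the following hold on a neighbourhood of the complex disc $|t - 1| \leq \delta$:
\begin{enumerate}
\item The external basis is holomorphic.
\item $\mathrm{Re}\, h_{s'} \geq \frac{1}{5}$ for $2 \leq s' \leq 2S - 1$.
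\item For $t \neq 1$, no two of $h_1, \dots, h_{2S-1}$ differ by an integer.
\end{enumerate}
The second condition is possible because $h_{s'} \geq \frac{1}{4}$ at $t = 1$. The third is possible because the differences are non-constant linear functions of $t$.

Consider first a block of four Virasoro primaries. It obeys the BPZ equation of order $\min(s_A, s_B)$, whose exponents at $z = 0$ are the $h_{s'}$ with $s' \in s_A \times s_B$. By the third condition, its Frobenius series is holomorphic in $t$ on the punctured disc. Blocks of descendants are obtained from it by differential operators whose coefficients are holomorphic in $t$ and rational in $z$, with poles only at $0, 1, \infty$.

The passage from Taylor coefficients to the $c_N$ only divides by Pochhammer symbols $(2\beta)_k$ with $\mathrm{Re}\, \beta > 0$.\footnote{The weight $\beta = 0$ occurs only for $A = B$ and $A' = B'$, where its block is a constant. We subtract this constant below. Doing so affects only the power $x^0$, which is subleading.} Each $c_N(t)$ is therefore holomorphic on the punctured disc. By the previous subsection, it is holomorphic on the whole disc.

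Next we use the fusion transformation, which is proven for this sector at irrational $t > 0$ in \cite{kk22}. It expresses our block as a linear combination of crossed-channel blocks labelled by
\begin{equation}
s' \in (s_A \times s_{A'}) \cap (s_B \times s_{B'}) \; ,
\end{equation}
with coefficients that do not depend on which descendants are inserted. These are connection coefficients between non-resonant Frobenius solutions of BPZ equations, so the relation continues holomorphically to the punctured disc. We obtain convergent expansions
\begin{equation}
G = \sum_{s'} \sum_{w \in h_{s'} + \mathbb{Z}_{\geq 0}} g_w(t) \, x^{w - H} \; , \qquad g_0(t) = \pm F(t) \, \delta_{AA'} \delta_{BB'} \; . \label{crossed}
\end{equation}
Here $F$ is the fusion coefficient from $s$ to the identity, which depends only on $s_A$, $s_B$ and $s$. The Kronecker deltas are two-point functions, and the sign, which comes from reversing their order, is independent of $t$. Every other term has $\mathrm{Re}\, w \geq \frac{1}{5}$. At $x = -1$, the same holds with $A'$ and $B'$ exchanged.

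Some rows of $c_N$ can be discarded. We keep only one ordering of each pair, since the two orderings give proportional rows. Pairs containing the vacuum state give vanishing rows for $N > \Lambda$, and pairs with $A = B$ give vanishing rows for odd $N$. On the remaining rows, define
\begin{equation}
\hat{c}_N = \frac{4^\beta \beta^{\frac{3}{2} - 2H}}{4\sqrt{\pi}} \, c_N \; , \qquad \beta = h_s + N \; .
\end{equation}
For real $t$ this rescales rows and columns by the same positive numbers, so it does not affect positivity.

Proposition \ref{inversion} in Appendix B turns (\ref{crossed}) into an estimate which is uniform on the circle $|t - 1| = \delta$:
\begin{equation}
\hat{c}_N(t) = \mathcal{D}(t) + O(N^{-2/5}) \; , \qquad \mathcal{D}(t) = \pm \frac{(1 + \delta_{AB}) F(t)}{\Gamma(2h_A) \Gamma(2h_B)} \, \delta_{AA'} \delta_{BB'} \; . \label{limit}
\end{equation}
The $\hat{c}_N$ are holomorphic in the disc. By the maximum principle, they converge uniformly there, $\mathcal{D}$ extends holomorphically, and (\ref{limit}) holds on the whole disc with the same error bound.

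\subsection{The sign of the limit}
The diagonal matrix $\mathcal{D}(1)$ is a limit of rescaled Gram matrices in a unitary module, so its entries are non-negative. To see that they are positive, we need $F(1) \neq 0$.

Let $G_s$ be the block with $A = A'$ and $B = B'$ Virasoro primaries. By (\ref{crossed}), $x^H G_s \to F(t)$ as $x \to 0^+$, uniformly on the circle. For fixed $x > 0$, the function $x^H G_s$ is holomorphic in the disc, since its series in $z$ has holomorphic coefficients and converges uniformly on the circle. The maximum principle then gives
\begin{equation}
F(1) = \lim_{x \to 0^+} x^H G_s \big|_{t = 1} \; .
\end{equation}

This limit can be studied in the $\mathfrak{su}(2)$ current algebra at level one. Under $SU(2)$ and Virasoro, the sum of its two integrable modules decomposes as $\bigoplus_{s \geq 1} \mathbb{C}^s \otimes M_s$ \cite{s81, kr87}. Form the chiral four-point function (\ref{block}) of the Virasoro primaries in $\mathbb{C}^{s_A}$ and $\mathbb{C}^{s_B}$, and regard it as an operator on $\mathbb{C}^{s_A} \otimes \mathbb{C}^{s_B}$. Each spin is paired with exactly one Virasoro module, so this operator is
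\begin{equation}
\sum_{s \in s_A \times s_B} C_s \, G_s \, \mathbb{P}_s \; ,
\end{equation}
where the $C_s$ are constants and $\mathbb{P}_s$ projects onto $\mathbb{C}^s$. As $x \to 0$, the four-point function factorizes into two-point functions, giving $x^{-H}$ times a non-zero multiple of $1 = \sum_s \mathbb{P}_s$. Hence $C_s F(1) \neq 0$ for every $s$.

It follows that $\mathcal{D}(t)$ is bounded below by a positive constant on a real interval around $t = 1$. By (\ref{limit}), there is an $N_0$ such that $\hat{c}_N(t)$ is positive definite on this interval for all $N \geq N_0$. We shrink the interval to accommodate the finitely many levels below $N_0$, and to make the structure constants real by (\ref{sign}). Since $t \to 1$ as $m \to \infty$, Theorem \ref{thm2} follows.

\section{Consequences for the bootstrap}
Theorem \ref{thm1} gives an exact solution to the three-correlator problem of \cite{kps14}, in two dimensions, at every point of the segment
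\begin{equation}
\Delta_\epsilon = \frac{8\Delta_\sigma + 2}{3} \; , \qquad \frac{1}{5} \leq \Delta_\sigma < \frac{1}{2} \; . \label{segment}
\end{equation}
Apart from the identity, its only relevant scalars are one copy each of $\sigma$ and $\epsilon$. No increase in the number of derivatives can exclude these points.

The solution also obeys the stress tensor Ward identities, and its second spin-2 operator has dimension $2 + \Delta_\epsilon \geq \frac{16}{5}$. De la Fuente obtained an island around the Ising model by imposing these Ward identities together with a spin-2 gap of up to dimension 3 \cite{f19}. Those assumptions leave all of (\ref{segment}) allowed, so they cannot isolate any other minimal model on this line.

Theorem \ref{thm2} limits what can be gained from larger systems. For a fixed finite set of operators in the $\phi_{1,s}$ families, all but finitely many minimal models lie in the interior of one continuous family of positive solutions. Dimensions and OPE matrices vary analytically along it. In particular, the quantization of $m$ in (\ref{central}) cannot be derived from crossing and positivity of finitely many of these four-point functions, even when the stress tensor is an external operator.

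\section{Conclusion}
We have proven the positivity conjectures of \cite{b18} for the mixed $\sigma$, $\epsilon$ system with $m \geq 4$, and shown that unitary subsectors become arbitrarily large as $c \to 1$. Negative norms occur only at high levels in this limit. At such levels, the OPE matrices are already controlled by the two-point functions of the external operators, which are positive.

Two questions remain open. First, our argument gives no explicit value for $m_0$. For Virasoro primaries, Theorem \ref{thm1} shows that the lower bound $2S - 2$ is attained at $S = 3$, and we do not know whether this continues. Second, we have not treated the interior of the Kac table. The weights of the fields $\phi_{r,r}$ tend to zero at large $m$, which closes the gap used in (\ref{crossed}). Correlators that exchange these fields would need a finer analysis.

\appendix
\section{Linear difference equations}
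\subsection{A comparison principle}
We first derive a recursion for (\ref{fsum}). Fix $j > \frac{1}{2}$. For $0 \leq i \leq n$ we can write $\varphi_p(j+i) = w_p \, \ell_i(p)$, with
\begin{equation}
w_p = \frac{\Gamma(j + p - \frac{1}{2})}{\Gamma(j + n - p + 1)} \; , \qquad \ell_i(p) = (j + p - \tfrac{1}{2})_i \, (j + i - p + 1)_{n-i} \; .
\end{equation}
The $\ell_i$ are a basis for polynomials of degree at most $n$, since their values at $p = j, \dots, j+n$ form an invertible triangular matrix. Consider
\begin{equation}
T(p) = (j + p - \tfrac{1}{2})(j + n - p) Q(p) + (p-1)^2 P(p) \; .
\end{equation}
In each row of (\ref{pq}), the sum of the roots of $P$ exceeds that of $Q$ by $n - \frac{3}{2}$. The two leading terms of $T$ therefore cancel, and $T = \sum_i \tau_i \ell_i$ for some numbers $\tau_i$.

By (\ref{fsum}), the sum $\sum_p b_p w_p T(p)$ telescopes. It vanishes because $(p_0 - 1)^2 P(p_0) = 0$. We thus have
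\begin{equation}
\sum_{i=0}^n \tau_i f(j+i) = 0 \; , \qquad \sum_{i=0}^n \tau_i \varphi_q(j+i) = w_q T(q) \; . \label{rec}
\end{equation}
Evaluating $T$ at $p = j + n$ and $p = \frac{1}{2} - j$ shows that $\tau_n > 0$ and $(-1)^n \tau_0 > 0$.

The initial conditions will involve the finite sums
\begin{eqnarray}
S_1(j; q) &=& \sum_p b_p (p - q) \frac{\Gamma(j + p - \frac{1}{2})}{\Gamma(j + 2 - p)} \; , \nonumber \\
S_2(j; q, q') &=& \sum_p b_p (p - q)(p - q') \frac{\Gamma(j + p - \frac{1}{2})}{\Gamma(j + 3 - p)} \; .
\end{eqnarray}
Using the basis $\ell_i$ with $n = k$, we see that $S_k$ is a linear combination of $f(j), \dots, f(j+k)$. It vanishes when $f$ is replaced by $\varphi_q$ and, for $k = 2$, by $\varphi_{q'}$. The coefficient of $f(j+k)$ is positive if $q, q' < j + 1$. In particular, when $f(j) > 0$, the sum $S_1(j; q)$ has the sign of $R(j) - R_q(j)$.

\begin{proposition} \label{compare}
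Let $j_0 > \frac{1}{2}$ lie in $p_0 + \mathbb{Z}_{\geq 0}$, and let $0 \leq q < j_0 + 1$.
\begin{enumerate}
\item Let $n = 2$ and $P(q), Q(q) \leq 0$. If $f(j_0) > 0$ and $S_1(j_0; q) \geq 0$, then $f > 0$ and $R \geq R_q$ for $j \geq j_0$.
\item Let $n = 2$ and $P(q), Q(q) \geq 0$. If $f > 0$ for $j \geq j_0$ and $S_1(j_0; q) \leq 0$, then $R \leq R_q$ for $j \geq j_0$.
\item Let $n = 3$, $0 \leq q' < q$ and $P(q), Q(q) \leq 0 \leq P(q'), Q(q')$. Let $j_1$ be $j_0$ or $j_0 + 1$. If $S_2(j_0; q, q') \geq 0$, $f(j_1) > 0$ and $S_1(j_1; q) \geq 0$, then $f > 0$ and $R \geq R_q$ for $j \geq j_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta_j$ be the sequence equal to 1 at $j$ and 0 elsewhere. For $n = 2$, write $f = \alpha \varphi_q + C \delta_j + C' \delta_{j+2}$ at the points $j, j+1, j+2$. In the first case, the induction hypothesis says that $\alpha > 0 \geq C$. By (\ref{rec}),
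\begin{equation}
\tau_2 C' = -\alpha w_q T(q) - \tau_0 C \geq 0 \; ,
\end{equation}
which is the hypothesis at $j + 1$. The second case is the same with the signs of $T(q)$, $C$ and $C'$ reversed.

For $n = 3$, plot the points $(\varphi_q(j)/\varphi_{q'}(j), \, f(j)/\varphi_{q'}(j))$. Their abscissae are positive and increase with $j$. The condition $S_1(j) \geq 0$ says that the line through points $j$ and $j+1$ has a non-positive intercept. If also $f(j) > 0$, this line has positive slope and $f(j+1) > 0$. The condition $S_2(j) \geq 0$ says that points $j, j+1, j+2$ form a convex graph, so the next intercept is no larger. It therefore suffices to propagate convexity.

Suppose that $S_2(j) \geq 0$ and that the line through points $j+1$ and $j+2$ has slope $\alpha > 0$ and intercept $\alpha' \leq 0$. At $j, \dots, j+3$ we may write $f = \alpha \varphi_q + \alpha' \varphi_{q'} + C \delta_j + C' \delta_{j+3}$ with $C \geq 0$. Then
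\begin{equation}
\tau_3 C' = -\alpha w_q T(q) - \alpha' w_{q'} T(q') - \tau_0 C \geq 0 \; ,
\end{equation}
which says that $S_2(j+1) \geq 0$.
\end{proof}

\subsection{Initial conditions}
\begin{proof}[Proof of Proposition \ref{ratios}]
We apply Proposition \ref{compare} to each of the seven sequences. In every application, the required signs of $P$ and $Q$ can be read off from (\ref{pq}). Write $r_i = b_{p_0 + i}/b_{p_0 + i - 1}$, and let $\propto$ denote equality up to a positive factor. We assume $h > \frac{1}{2}$ for the $\epsilon\epsilon$ sequences and $h \geq \frac{3}{5}$ for the others.

\medskip
\noindent \textit{The family $s = 1$.} Here $f(2) \propto 1 + \frac{5}{2} r_1$ and
\begin{eqnarray}
S_1(1; q) &\propto& 1 - q + \tfrac{3}{2} r_1 (2 - q) \; , \nonumber \\
S_1(2; q) &\propto& 1 - q + 5 r_1 Y \; , \qquad Y \equiv 2 - q + \tfrac{7}{2} r_2 (3 - q) \; , \nonumber \\
S_2(1; q, 0) &\propto& 1 - q + \tfrac{3}{7} r_1 (15 Y - 2 + q) \; .
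\end{eqnarray}

For $\sigma\sigma$, the ratios are $r_1 = -\frac{(5-3h)(h+5)}{16(4-h)}$ and $r_2 = -\frac{(3-h)(h+9)}{32(6-h)}$. They give $f(2) \propto (h+1)(5h+1)$ and
\begin{equation}
S_1(2; q_\sigma) \propto \frac{(h+1)(-840h^4 + 3935h^3 - 10467h^2 + 12109h - 4137)}{9216(4-h)(6-h)} \; .
\end{equation}
The quartic is concave, and it is positive at $h = \frac{3}{5}$ and $h = 1$. Part 1 applies with $j_0 = 2$.

For $\sigma\epsilon$, we have $r_1 = -\frac{(1-h)(h+3)}{2(4-h)}$ and
\begin{equation}
S_1(1; 0) \propto 3h^2 + 4h - 1 > 0 \; , \qquad S_1(1; h) \propto -(1-h)^2(3h+2) < 0 \; .
\end{equation}
Part 1 with $q = 0$ gives positivity, and part 2 with $q = h$ gives the upper bound.

For $\epsilon\epsilon$, take $q = q_\epsilon \in (1, \frac{5}{3})$ and $q' = 0$. Then
\begin{eqnarray}
&& r_1 = \frac{h+2}{4-h}(q-1) \geq \frac{5}{7}(q-1) \; , \qquad r_2 = -\frac{2(1-h)(2-h)(h+3)}{3(6-h)(5-3h)} \; , \nonumber \\
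&& Y = \frac{1}{3} + \frac{4(1-h)[2 + (1-h)(7h^2 - 9h + 4)]}{9(6-h)(5-3h)} \geq \frac{1}{3} \; .
\end{eqnarray}
Thus $f(2) > 0$. The expressions for $S_1(2)$ and $S_2(1)$ are at least $(\frac{25}{21} - 1)(q-1)$ and $(\frac{60}{49} - 1)(q-1)$. Part 3 applies with $j_0 = 1$ and $j_1 = 2$.

\medskip
\noindent \textit{The family $s = 3$.} Take $j_0 = j_1 = 1 + \frac{h}{2}$ and put $\xi_i = \frac{h}{2} + i - q$. Then $f(j_0) \propto 1 + (h + \frac{1}{2}) r_1$ and
\begin{eqnarray}
S_1(j_0; q) &\propto& \xi_0 + (2h+1) r_1 \left[ \xi_1 + (h + \tfrac{3}{2}) r_2 \xi_2 \right] \; , \nonumber \\
S_2(j_0; q, \tfrac{h}{2}) &\propto& r_1 \left\{ \xi_1 + 2(2h+3) r_2 \left[ \xi_2 + \tfrac{3}{4}(2h+5) r_3 \xi_3 \right] \right\} \; .
\end{eqnarray}

For $\sigma\sigma$, the ratios are $r_1 = -\frac{(1-h)(3h+1)}{2h^2(h+2)}$ and $r_2 = -\frac{(5-h)(3h+5)}{4(h+2)^2(h+4)}$. They give $f(j_0) \propto (2h-1)(h+1)(5h+1)$ and
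\begin{equation}
S_1(j_0; q_\sigma) \propto 35 + 148h + 446h^2 - 12h^3 - 461h^4 - 16h^5 + 100h^6 \; .
\end{equation}
This is positive for $0 < h < 1$ because $148 + 446 > 12 + 461 + 16$, so part 1 applies.

For $\sigma\epsilon$, the ratios are $r_1 = \frac{2(2h+1)}{h(h+2)}$ and $r_2 = -\frac{(2-h)(2h+3)}{(h+2)^2(h+4)}$. Hence $f(j_0) > 0$ and
\begin{eqnarray}
S_1(j_0; \tfrac{h}{2}) &\propto& 5h^3 + 12h^2 + 5h - 2 > 0 \; , \nonumber \\
S_1(j_0; h) &\propto& -(1-h)^2 (25h^4 + 84h^3 + 93h^2 + 42h + 8) < 0 \; .
\end{eqnarray}
Part 1 applies with $q = \frac{h}{2}$, and part 2 applies with $q = h$.

For $\epsilon\epsilon$, take $q = q_\epsilon$ and $q' = \frac{h}{2}$. The ratios are
\begin{eqnarray}
&& r_1 = \frac{6(3h+2)}{(h+2)(2h-1)} \; , \qquad r_2 = \frac{(3h-2)(2-h)(3h+4)}{(h+2)^2(h+4)(3-2h)} \; , \nonumber \\
&& r_3 = -\frac{2(4-3h)(4-h)(h+2)}{(h+4)^2(h+6)(5-2h)} \; .
\end{eqnarray}
So $f(j_0) > 0$, and the two sums become
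\begin{eqnarray}
S_1 &\propto& -(5h+2) + (2h+1) r_1 \left[ 4 - 5h + (3h-2) W \right] \; , \nonumber \\
S_2 &\propto& 4 - 5h + (3h-2) W' \; , \qquad W' \equiv 4W \left( 1 - \frac{4-3h}{2-h} Z \right) \; , \label{epssums}
\end{eqnarray}
where
\begin{eqnarray}
W &=& \frac{5}{2} \cdot \frac{(2h+3)(3h+4)}{(h+2)^2(h+4)} \cdot \frac{(2-h)^2}{3-2h} \; , \nonumber \\
Z &=& \frac{2}{5} + \frac{h(38h^3 + 11h^2 - 206h + 136)}{10(h+4)^2(h+6)(5-2h)} \; .
\end{eqnarray}
The last two factors of $W$ lie in $[\frac{3}{4}, \frac{4}{5}]$ and $[1, \frac{9}{8}]$, so $\frac{15}{8} \leq W \leq \frac{9}{4}$. The square bracket in (\ref{epssums}) equals $\frac{2}{3} + (3h-2)(W - \frac{5}{3})$ and is at least $\frac{3}{8}$. Since $(2h+1) r_1 > 25$, we get $S_1 > 0$.

If $h \geq \frac{2}{3}$, the bounds $Z < \frac{1}{2}$ and $\frac{4-3h}{2-h} \leq \frac{3}{2}$ give $W' > W > \frac{5}{3}$, and hence $S_2 > 0$. If $h < \frac{2}{3}$, then $Z \geq \frac{2}{5}$, so $W' \leq \frac{9(h+2)}{5(2-h)}$. In this case,
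\begin{equation}
4 - 5h + (3h-2) W' \geq \frac{2(2h-1)(13h-2)}{5(2-h)} > 0 \; .
\end{equation}
Part 3 therefore applies for all $\frac{1}{2} < h < 1$.

\medskip
\noindent \textit{The family $s = 5$.} Take $j_0 = j_1 = \frac{3h+1}{2}$, $q = h$ and $q' = 0$. We have
\begin{equation}
\chi \equiv -(3h + \tfrac{1}{2}) r_1 = \frac{(1-h)(6h+1)(5h+3)}{3(3h+1)^2(2h+3)} \; , \qquad r_2 = -\frac{5(3-h)(h+3)}{9(h+1)(3h+5)(2h+5)} \; .
\end{equation}
Since $(6h+1)(5h+3) \leq (3h+1)^2(2h+3)$ in our range, $0 < \chi < \frac{1}{6}$. This gives $S_1 \propto h + 1 - \chi(h+3) > 0$. Finally,
\begin{equation}
S_2 \propto \frac{(3h+1)(h+1)}{8} - \chi (h+3) \left[ \frac{3(h+1)}{4} - \frac{5(2h+1)(3-h)(h+5)}{24(h+1)(2h+5)} \right] \; .
\end{equation}
The last fraction exceeds $\frac{1}{3}$, so the right-hand side is at least $\frac{1}{36}(9h^2 + 2h - 3) > 0$. Part 3 applies once more.
\end{proof}

\section{Coefficients at large level}
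We need a one-variable form of Caron-Huot's inversion formula \cite{c17}. Our blocks are multivalued and their weights are complex, so we include a derivation and an error bound.

Put $\mu = \frac{a+b}{2}$ and $\nu = \frac{a-b}{2}$. For a function $G$ on $x > 0$, let $G^\circlearrowleft$ and $G^\circlearrowright$ be its continuations once around $x = 0$ in the two directions. Define
\begin{eqnarray}
I_\beta[G] &=& \kappa_\beta \int_0^\infty k_\beta \left[ \cos(2\pi\mu) \, G - \tfrac{1}{2} G^\circlearrowleft - \tfrac{1}{2} G^\circlearrowright \right] \mathrm{d}x \; , \nonumber \\
\kappa_\beta &\equiv& \frac{\Gamma(\beta+a)\Gamma(\beta-a)\Gamma(\beta+b)\Gamma(\beta-b)}{2\pi^2 \Gamma(2\beta)\Gamma(2\beta-1)} \; , \label{transform}
\end{eqnarray}
where divergences at $x = 0$ are treated by analytic continuation in the exponents. A tilde on $k$ or $I$ means $b \mapsto -b$.

\begin{proposition} \label{inversion}
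Let $G = \sum_N c_N k_{\beta_0 + N}$ with $\mathrm{Re}\, \beta_0 > 0$, and let $\tilde{G} = \sum_N (-1)^N c_N \tilde{k}_{\beta_0 + N}$. Suppose that $x^{\beta_0} G$ is holomorphic at infinity, and that $G$ continues along all paths avoiding $0$ and $-1$ with at most power growth. Suppose also that, near $x = 0$, both $G$ and $\tilde{G}$ are finite sums of powers times convergent power series. Then, for large $N$ and $\beta = \beta_0 + N$,
\begin{equation}
c_N = I_\beta[G] + (-1)^N \tilde{I}_\beta[\tilde{G}] \; . \label{exact}
\end{equation}
If the expansion of $G$ is $g_0 x^{-H}$ plus powers $x^{w-H}$ with $\mathrm{Re}\, w \geq \frac{1}{5}$, then
\begin{equation}
I_\beta[G] = 4\sqrt{\pi} \, 4^{-\beta} \beta^{2H - \frac{3}{2}} \left[ \frac{g_0}{\Gamma(H+\mu)\Gamma(H-\mu)} + O(N^{-2/5}) \right] \; , \label{asymptotic}
\end{equation}
and similarly for $\tilde{G}$. The estimate is uniform in compact families for which the hypotheses hold uniformly.
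\end{proposition}
\begin{proof}
Multiply $G$ and $\tilde{G}$ by $[x(1+x)]^\zeta$, which shifts $\beta_0$ by $-2\zeta$. For $\zeta$ in a bounded region and $N$ large, both sides of (\ref{exact}) are meromorphic in $\zeta$. For the right-hand side, this follows from the subtraction in (\ref{subtract}) below. We may therefore assume that $2\beta \notin \mathbb{Z}$ and that all integrals converge at $0$ and $-1$.

The functions $k \equiv k_\beta$ and $k' \equiv k_{1-\beta}$ are eigenfunctions of the formally self-adjoint operator
\begin{equation}
\partial_x \, x(1+x) \, \partial_x - \frac{\mu^2}{x} + \frac{\nu^2}{1+x}
\end{equation}
with eigenvalue $\beta(\beta-1)$. Orthogonality on a large circle gives
\begin{equation}
2\pi i \, c_N = \oint k' G \, \mathrm{d}x = \int_{-1}^0 (k'_- G_- - k'_+ G_+) \, \mathrm{d}x \; ,
\end{equation}
where $\pm$ denotes continuation from $x > 0$ through the upper or lower half-plane.

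Let $\mathsf{M}$ be the monodromy matrix of $(k, k')$ around $x = 0$. It has determinant 1 and trace $2\cos 2\pi\mu$. The monodromy at infinity is diagonal, so taking the trace around $x = -1$ yields
\begin{equation}
\mathsf{M}_{22} e^{-2\pi i \beta} + \mathsf{M}_{11} e^{2\pi i \beta} = 2\cos 2\pi\nu \; . \label{trace}
\end{equation}
The hypergeometric connection formula gives $2\pi i \, \mathsf{M}_{12} = 2/\kappa_\beta$. We eliminate $k'$ using $k_+ = \mathsf{M}_{11} k_- + \mathsf{M}_{12} k'_-$ and $k_- = \mathsf{M}_{22} k_+ - \mathsf{M}_{12} k'_+$, and find
\begin{equation}
\frac{2 c_N}{\kappa_\beta} = \int_{-1}^0 \left[ k_+ (G_- - \mathsf{M}_{22} G_+) + k_- (G_+ - \mathsf{M}_{11} G_-) \right] \mathrm{d}x \; .
\end{equation}

Deform the first term through the upper half-plane and the second through the lower half-plane, onto the rest of the real axis. The arcs at infinity vanish for large $N$. The half-line $x > 0$ gives $I_\beta[G]$, by the formula for the trace of $\mathsf{M}$. On $x < -1$ we have $k_\pm(x) = e^{\mp i\pi\beta} \tilde{k}(-1-x)$ and $G_\pm(x) = e^{\mp i\pi\beta_0} \tilde{G}(-1-x)$. Together with (\ref{trace}), these give the second term of (\ref{exact}).

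For the asymptotics, a Pfaff transformation and the Mellin transform of ${}_2F_1$ give
\begin{equation}
\int_0^\infty \frac{k_\beta \, \mathrm{d}x}{x^{\alpha} (1+x)^{\nu}} = \frac{\Gamma(2\beta) \Gamma(1-\alpha-\mu) \Gamma(1-\alpha+\mu) \Gamma(\beta+\alpha+\nu-1)}{\Gamma(\beta+a) \Gamma(\beta-b) \Gamma(\beta-\alpha-\nu+1)} \; . \label{mellin}
\end{equation}
The square bracket in (\ref{transform}) multiplies this power by $2\sin\pi(\alpha+\mu)\sin\pi(\alpha-\mu)$. Therefore
\begin{eqnarray}
I_\beta \left[ x^{-\alpha}(1+x)^{-\nu} \right] &=& \frac{\Gamma(\beta-a)\Gamma(\beta+b)\Gamma(\beta+\alpha+\nu-1)}{\Gamma(2\beta-1)\Gamma(\beta-\alpha-\nu+1)\Gamma(\alpha+\mu)\Gamma(\alpha-\mu)} \nonumber \\
&=& \frac{4\sqrt{\pi} \, 4^{-\beta} \beta^{2\alpha - \frac{3}{2}}}{\Gamma(\alpha+\mu)\Gamma(\alpha-\mu)} \left[ 1 + O(N^{-1}) \right] \; . \label{power}
\end{eqnarray}
For a large fixed $K$, subtract the finitely many leading terms at $x = 0$:
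\begin{equation}
G = \sum_{\mathrm{Re}\, \alpha > -K} g'_\alpha \, x^{-\alpha}(1+x)^{-\nu} + \mathcal{R} \; . \label{subtract}
\end{equation}
By the hypotheses, $\mathcal{R}$ and its two continuations are $O(x^K (1+x)^{-\mathrm{Re}\, \nu})$ on all of $x > 0$.

The imaginary parts of $\beta$, $a$ and $b$ are bounded. Euler's integral for ${}_2F_1$ therefore bounds $|k_\beta|$ by a constant, independent of $N$ and $x$, times the block whose parameters are their real parts. Applying (\ref{mellin}) with $\alpha = -K$ gives $I_\beta[\mathcal{R}] = O(4^{-N} N^{-2K - 3/2})$. This is negligible for large $K$, and (\ref{power}) applied to the finite sum proves (\ref{asymptotic}). The constants depend only on bounds for the parameters, the $g'_\alpha$ and $\mathcal{R}$, which proves uniformity.
\end{proof}

\end{document}
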